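# Which manifold-valued maps embed into Colombeau generalized functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunzinger, Steinbauer and Vickers embedded the sheaf of continuous maps $X\to Y$ into the sheaf of $Y$-valued Colombeau generalized functions. We extend this to locally bounded VMO maps for every target. For locally bounded measurable maps, for locally bounded maps in each Sobolev class, and for manifold-valued distributions, we determine exactly which connected targets admit an embedding. In particular, manifold-valued distributions embed if and only if $Y$ is $(\dim X-1)$-connected. In borderline cases an embedding exists, but its existence cannot be proved with dependent choice alone.

## 1. Introduction

Manifolds are smooth, Hausdorff, second countable and without boundary. Throughout, $\dim X=m\ge1$, and $Y$ is connected and embedded as a closed submanifold of $\mathbb R^n$.

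For $U\subset X$ open, the space $\mathcal G[U,Y]$ has the following description [KSV, Prop. 2.2]. Its representatives are the smooth maps $(\varepsilon,x)\mapsto u_\varepsilon(x)$ from $(0,1]\times U$ to $Y$ such that, for each compact $K\subset U$:

- the sets $u_\varepsilon(K)$ lie in one compact subset of $Y$ for small $\varepsilon$ (*c-boundedness*);
- each $x$-derivative is $O(\varepsilon^{-j})$ on $K$ for some $j$.

Two representatives are identified if their difference is $O(\varepsilon^j)$ for every $j$, locally uniformly. A smooth map $u$ gives the constant net $\sigma(u)$.

Let $\mathcal F$ be a presheaf on $X$ containing the smooth $Y$-valued maps. An *extension of $\sigma$ to $\mathcal F$* is a family of maps $\iota:\mathcal F(U)\to\mathcal G[U,Y]$ that commutes with restrictions and equals $\sigma$ on smooth maps. An injective extension is an *embedding*.

### Previous results

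Kunzinger, Steinbauer and Vickers construct an embedding of the continuous maps, with locally uniform convergence [KSV, Thm. 3.1]. Later work treats parameter dependence [BK] and full Colombeau spaces [KN]. I know of no embedding of a larger class of maps for general targets.

Let $L^\infty_{\rm loc}$ be the sheaf of measurable maps that locally take almost all their values in a compact subset of $Y$. This is the largest class of maps that can be a.e. limits of c-bounded nets. The method of [KSV] fails for it [KSV, Ex. 3.3].

For circles, tori and hyperbolic surfaces, [KSV] proposes to lift to a fundamental domain and mollify. This does not reproduce $\sigma$. The lift of $e^{ix}$ to $[0,2\pi)$ jumps at $0$, so the resulting net takes the value $-1$ at points tending to $0$.

The same paper defines manifold-valued distributions. Let $\mathcal A[U,Y]$ consist of those $u\in\mathcal G[U,Y]$ for which $f\circ u_\varepsilon$ converges in $\mathcal D'(U)$ for all $f\in C^\infty(Y)$. Then $\mathcal D'[U,Y]$ is obtained by identifying elements with the same limits. For Euclidean targets, [KSV] observes that its elements are described by Young measures.

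### New results

For a set $B$ in a chart, put
$$\operatorname{MO}(u,B)=|B|^{-2}\iint_{B\times B}|u(x)-u(y)|\,dx\,dy .$$
For an integer $0\le q\le m$, let $\mathcal V^q$ consist of the $u\in L^\infty_{\rm loc}$ with the following property. In a chart around any given point, for every $\eta>0$ there are a neighbourhood $O$ of the point, $\Lambda\ge1$ and $0\le w\in L^1(\mathbb R^m)$ such that
$$\operatorname{MO}(u,B(x,\rho))\le\eta+\rho^{q-m}\int_{B(x,\Lambda\rho)}w\qquad\text{whenever }B(x,\rho)\subset O.\tag{1}$$
For $s>0$ and $1\le p<\infty$, let $\mathcal W^{s,p}$ be the sheaf of $Y$-valued maps in $W^{s,p}_{\rm loc}\cap L^\infty_{\rm loc}$. We check in §2 that
$$L^\infty_{\rm loc}=\mathcal V^0\supset\dots\supset\mathcal V^m=\mathrm{VMO}_{\rm loc}\cap L^\infty_{\rm loc},\qquad \mathcal W^{s,p}\subset\mathcal V^q\ \text{ if }q\le sp.\tag{2}$$

The relevant condition on the target is:

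> $(H_q)$ For $\max(q,1)\le k\le m-1$ and every compact $C\subset Y$, there is a compact $C'\subset Y$ in which all continuous maps $S^k\to C$ are null-homotopic.

For compact $Y$ this says that $\pi_k(Y)=0$ in that range. For $q\le1$ and arbitrary $Y$, it says that $Y$ is $(m-1)$-connected (see §2). For $q=m$ it is empty.

**Theorem A.** *Let $\mathcal F=\mathcal V^q$, or let $\mathcal F=\mathcal W^{s,p}$ and $q=\min(m,\lfloor sp\rfloor)$. The following are equivalent.*

1. *$Y$ satisfies $(H_q)$.*
2. *$\sigma$ has an extension to $\mathcal F$.*
3. *There is an embedding $\iota$ of $\mathcal F$ such that $\iota(u)_\varepsilon\to u$ almost everywhere, and locally uniformly on every open set where $u$ is continuous.*

*On $\mathcal V^m$ the embedding exists for every $Y$ and is given by the explicit formula (3).*

Let $\mathcal Y(U)$ be the set of Young measures on $U$ that are locally carried by compact sets. These are the measurable families $(\nu_x)_{x\in U}$ of probability measures on $Y$, modulo a.e. equality, such that locally almost all $\nu_x$ are supported in one compact set. We identify a map $u$ with $(\delta_{u(x)})_x$.

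**Theorem B.** *Passing to the limit identifies $\mathcal D'[\,\cdot\,,Y]$ with the sheaf $\mathcal Y$. The map $\sigma$ extends to this sheaf if and only if $Y$ is $(m-1)$-connected. In that case there is an embedding which is a right inverse of the quotient map $\mathcal A[\,\cdot\,,Y]\to\mathcal D'[\,\cdot\,,Y]$, and which satisfies A(3) on $L^\infty_{\rm loc}$.*

Outside $\mathcal V^m$ our construction uses Zorn's lemma. In general some such principle is necessary.

**Theorem C.** *Suppose $\pi_m(Y)\ne0$ and $sp<m$. From any extension of $\sigma$ to $\mathcal W^{s,p}$ one can define a subset of $\{0,1\}^{\mathbb N}$ without the Baire property. Hence, if ZF is consistent, ZF with dependent choice does not prove that such an extension exists. The same holds for $L^\infty_{\rm loc}$ and $\mathcal D'$.*

For example, $L^\infty_{\rm loc}$ and $\mathcal D'$ with values in $S^d$ embed exactly when $m\le d$, and Theorem C applies when $m=d$. For a circle, a torus or a closed hyperbolic surface, $\mathcal W^{s,p}$ embeds exactly when $m=1$ or $sp\ge2$.

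The criterion differs from the one for density of smooth maps [Be, HL], which concerns one map at a time. Smooth maps are dense in $W^{1,p}(B^4,S^3)$ for $1\le p<3$, but by Theorem A there is no embedding. We make no claim about convergence in Sobolev norms.

**Method.** We regularize VMO maps explicitly. We then show that a regularization chosen on an arbitrary open subset of a small ball extends to the ball, provided it carries a homotopy recording the topology of the original map. Zorn's lemma finishes the construction.

Several ingredients are borrowed. Averaging and projecting VMO maps goes back to [SU, BN]. Restriction to generic skeleta comes from [W, Be, HL], and the role of $w$ in (1) is inspired by the detectors of [BPV]. The Zorn argument follows the proof that flabby sheaves of sets are injective [Bl].

## 2. Preliminaries

### The classes $\mathcal V^q$

For $B_1\subset B_2$ we have $\operatorname{MO}(u,B_1)\le(|B_2|/|B_1|)^2\operatorname{MO}(u,B_2)$. Coordinate changes are locally bi-Lipschitz, so $\mathcal V^q$ is independent of charts. It is a sheaf because its definition is local.

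We verify (2). Restricting to $\rho\le1$ shows that the classes decrease. For $q=0$, take $w$ to be a large constant near the given point. For $q=m$, VMO maps satisfy (1) with $w=0$, and the converse follows from absolute continuity of the integral.

If $u\in\mathcal W^{s,p}$ with $s\le1$, then for small balls $B$ of radius $\rho$,
$$\operatorname{MO}(u,B)^p\le C\rho^{sp-m}\int_Bw_0 .$$
For $s=1$ this is Poincaré's inequality, with $w_0=|Du|^p$. For $s<1$ it follows from Jensen's inequality, with $w_0(x)=\int_O|u(x)-u(y)|^p|x-y|^{-m-sp}dy$. Now $\operatorname{MO}\le\eta+\eta^{1-p}\operatorname{MO}^p$ gives (1) for $q\le sp$. For $s>1$, use the Gagliardo–Nirenberg inclusion $W^{s,p}\cap L^\infty\subset W^{1,sp}$ on balls [BM].

### The target

Let $r:\mathcal T\to Y$ be a smooth retraction of an open tubular neighbourhood. Choose a continuous $\kappa:Y\to(0,1]$ with $\overline B(y,\kappa(y))\subset\mathcal T$ for all $y$.

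Triangulate $Y$ and exhaust it by nonempty finite connected subcomplexes $L_\ell$, $\ell\ge1$, with $L_\ell\subset\operatorname{int}L_{\ell+1}$. The *level* of $\nu\in\mathcal Y(U)$ at $x$ is the least $\ell$ such that $\nu$ is carried by $L_\ell$ a.e. near $x$. It depends only on the germ of $\nu$.

If $Y$ is $(m-1)$-connected, the inclusion of the $(m-1)$-skeleton of $L_\ell$ into $Y$ has a null-homotopy, whose image is compact. By cellular approximation, $(H_0)=(H_1)$ holds. The converse is immediate.

By the Hahn–Mazurkiewicz theorem, each $L_\ell$ is the image of a loop based at a fixed point of $L_1$. Concatenating these loops gives a continuous $P:\mathbb R\to Y$ with $P([0,\ell])=L_\ell$. Put
$$\xi(y)=\min\{a\ge0:P(a)=y\}.$$
Then $P\circ\xi=\mathrm{id}$ and $\xi(L_\ell)\subset[0,\ell]$. The map $\xi$ is Borel, since $\{\xi\le a\}=P([0,a])$.

### Tails and tame maps

We use $t=\log(1/\varepsilon)$. A *tail over $U$* is a set
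$$\{(t,x):x\in U,\ t>T(x)\},\qquad T:U\to(0,\infty)\text{ smooth}.$$
A property holds *near $(\infty,x)$* if it holds on $(T,\infty)\times O$ for some number $T$ and some neighbourhood $O$ of $x$. By a partition of unity, a set that contains such a product for every $x\in U$ contains a tail over $U$.

A smooth map $g$ from a tail to $\mathbb R^n$ is *tame* if, in charts,
$$\partial^\alpha g=O(e^{c|\alpha|t})\qquad(t\to\infty)$$
locally uniformly in $x$, for every $c>1$ and every multi-index $\alpha\ne0$ in $(t,x)$.

Suppose $g$ is tame and, near each $(\infty,x)$, takes values in a compact subset of $\mathcal T$. Then $r\circ g$ defines an element $[g]\in\mathcal G[U,Y]$. To obtain a representative on all of $(0,1]\times U$, replace $t$ by $T(x)+1+\psi(t-T(x)-1)$, where $\psi\ge0$ is smooth and $\psi(a)=a$ for $a\ge1$. Shrinking the tail does not change $[g]$.

Fix a smooth positive density on $X$. A $Y$-valued map $h$ on a tail *generates* $\nu\in\mathcal Y(U)$ if
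$$\int\varphi(x)f(h(t,x))\,dx\longrightarrow\int\varphi(x)\langle\nu_x,f\rangle\,dx\qquad(\varphi\in C_c(U),\ f\in C(Y)).$$
It *approximates* $\nu$ if, in addition, $h(t,\cdot)\to u$ a.e. on every open set on which $\nu$ is a map $u$. Both properties are local.

Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. A *clock* is a function
$$\lambda(t)=\sum_{j\ge1}\beta(t-t_j),\qquad t_1\ge0,\quad t_{j+1}\ge t_j+1.$$
It tends to infinity, vanishes for $t\le t_1$, and is at most $j$ for $t\le t_{j+1}$. Each of its derivatives of positive order is bounded independently of the sequence $(t_j)$.

**Lemma 1.** *Let $h:[0,\infty)\times U\to Y$ be continuous, with $h([0,\infty)\times K)$ relatively compact for each compact $K\subset U$. There are a clock $\lambda$ and a tame $g$ on $[0,\infty)\times U$ such that $h'(t,x)=h(\lambda(t),x)$ satisfies $|g-h'|<\kappa(h')$, and $r\circ g-h'\to0$ locally uniformly as $t\to\infty$.*

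*Proof.* Choose a smooth $G$ with $|G-h|<\min(\kappa(h),e^{-t})$, and put $g(t,x)=G(\lambda(t),x)$. Only tameness needs proof.

Cover $U$ by the interiors of a sequence of compact coordinate sets. Over the first $j$ of them, and for $t\le t_{j+1}$, the derivatives of $g$ of order at most $j$ are bounded by a constant $C_j$ independent of the clock. Choose the $t_j$ with $e^{t_j}\ge C_j$. ∎

## 3. Two regularizations

Embed $X$ as a closed submanifold of $\mathbb R^N$, and let $\Pi$ be the projection of a tubular neighbourhood onto $X$. For $u\in L^\infty_{\rm loc}(U)$, put $\tilde u=u\circ\Pi$ on $\tilde U=\Pi^{-1}(U)$. In suitable charts $\Pi$ is a linear projection. Hence, if $u\in\mathcal V^q$, then $\tilde u$ satisfies (1) with $N$ in place of $m$. Likewise, if $u$ is locally VMO, so is $\tilde u$.

Let $A(y,\rho)$ be the average of $\tilde u$ over $B(y,\rho)\Subset\tilde U$. It is continuous in $(y,\rho)$. If $\tilde u\in L_\ell$ a.e. on that ball, then
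$$\operatorname{dist}(A(y,\rho),L_\ell)\le\operatorname{MO}(\tilde u,B(y,\rho)).\tag{$*$}$$

Take a real Schwartz function $\theta$ on $\mathbb R^N$ with integral $1$ and all higher moments zero. Take $\zeta\in C_c^\infty(B(0,1))$ equal to $1$ near $0$, and put $\theta_t(y)=\theta(y)\zeta(e^{-t/2}y)$. For $u\in\mathcal V^m(U)$, define on a tail
$$g_u(t,x)=\int\tilde u(x-e^{-t}y)\,\theta_t(y)\,dy,\qquad \iota(u)=[g_u].\tag{3}$$

**Lemma 2.** *The map $g_u$ is tame, and $g_u(t,x)-A(x,e^{-t})\to0$ locally uniformly. Formula (3) defines an embedding of $\mathcal V^m$ satisfying A(3).*

*Proof.* The kernels $\theta_t$ and each of their $t$-derivatives are bounded in Schwartz space. Differentiating $e^{Nt}\theta_t(e^t(x-y))$ therefore gives tameness. The moments of $\theta_t$ differ from those of $\theta$ by $O(e^{-jt})$ for every $j$.

For $b\ge1$, splitting the integral at $|y|=b$ gives, locally uniformly,
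$$|g_u(t,x)-A(x,e^{-t})|\le C_b\operatorname{MO}(\tilde u,B(x,be^{-t}))+C\int_{|y|>b}|\theta|+o(1).$$
Let $t\to\infty$ and then $b\to\infty$. This proves the first assertion.

By $(*)$, $[g_u]$ is defined. Moreover $r\circ g_u\to u$ at Lebesgue points of $u$, and locally uniformly where $u$ is continuous. In particular $\iota$ is injective.

The value $g_u(t,x)$ depends only on $\tilde u$ in $B(x,e^{-t/2})$, so $\iota$ commutes with restrictions. For smooth $u$, Taylor's formula and the moment conditions give $g_u-u=O(e^{-jt})$ for every $j$. Hence $\iota(u)=\sigma(u)$. ∎

The second regularization applies to every Young measure, but has no locality property.

**Lemma 3.** *Let $\nu$ be a Young measure on a coordinate ball $\Omega$, carried by $L_\ell$. Some continuous $h:[0,\infty)\times\Omega\to L_\ell$ approximates $\nu$.*

*Proof.* For $x\in\Omega$ and $0<a\le1$, let
$$Q(x,a)=\min\{c\in[0,\ell]:\nu_x(\{\xi\le c\})\ge a\}.$$
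This quantile function is jointly measurable, and $\int_0^1f(P(Q(x,a)))\,da=\langle\nu_x,f\rangle$. Extend $Q$ with period $1$ in $a$, and by zero for $x\in\mathbb R^m\setminus\Omega$.

Let $Q_t$ be its convolution with a nonnegative, compactly supported product mollifier of scale $1/(1+t)$. Then $Q_t$ has values in $[0,\ell]$, has Lipschitz constant $O(1+t)$, and tends to $Q$ a.e. With $\omega=(1+t)^2$, put
$$h(t,x)=P(Q_t(x,\omega x_1)).$$

In $\int\varphi\,f(h)\,dx$, replace $x$ by $x+ae_1/\omega$ and average over $a\in[0,1]$. The Lipschitz bound and uniform continuity of $\varphi$ and $f\circ P|_{[0,\ell]}$ give
$$\int\varphi\,f(h)\,dx=\int\!\!\int_0^1\varphi(x)f\big(P(Q_t(x,\omega x_1+a))\big)\,da\,dx+o(1).$$
By periodicity, $\omega x_1$ can be dropped. Dominated convergence shows that $h$ generates $\nu$.

On an open set where $\nu$ is a map $u$, we have $Q=\xi\circ u$, independently of $a$. There $h(t,x)\to P(\xi(u(x)))=u(x)$ at Lebesgue points of $\xi\circ u$. ∎

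## 4. A reference map on a skeleton

In this section $1\le q\le m-1$ and $u\in\mathcal V^q(U)$. We encode the topology of $u$ in a continuous map that depends locally on $u$.

Let $D\subset\tilde U$ be open and convex. Call $(y_0,\dots,y_k)\in D^{k+1}$ *good* if
$$\lim_{\rho\to0}\ \sup_{y\in\operatorname{conv}(y_0,\dots,y_k)}\operatorname{MO}(\tilde u,B(y,\rho))=0.$$
The good tuples form a Borel set.

**Lemma 4.** *For $k\le q$, almost every tuple is good.*

*Proof.* Fix a $q$-dimensional linear subspace $E\subset\mathbb R^N$. For $0\le w\in L^1(\mathbb R^N)$ and $j\ge0$, put $w_j(b)=\int_{b+E}(w-j)_+$ for $b\in E^\perp$. Uniformly for $y\in b+E$,
$$\rho^{q-N}\int_{B(y,\Lambda\rho)}w\le Cj\rho^q+\rho^{q-N}\int_{E^\perp\cap B(b,\Lambda\rho)}w_j .$$
Almost every $b$ is a Lebesgue point of all the $w_j$ and satisfies $w_0(b)<\infty$. For such $b$, the right side tends to $C'w_j(b)$ as $\rho\to0$, and $w_j(b)\to0$ as $j\to\infty$. So the left side tends to zero uniformly on $b+E$.

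For each $\eta=1/i$, cover $\tilde U$ by countably many sets on which (1) holds, and apply the preceding estimate to their weights. For almost every $b$, it follows that $\operatorname{MO}(\tilde u,B(y,\rho))\to0$ uniformly on compact subsets of $(b+E)\cap\tilde U$.

Any fixed differences $y_1-y_0,\dots,y_k-y_0$ lie in some such $E$. Thus almost every admissible $y_0$ gives a good tuple, and Fubini's theorem concludes the proof. ∎

Fix a locally finite triangulation of $M=[0,\infty)\times X$ in which every simplex containing $(t,x)$ has Euclidean diameter at most $e^{-t}$. After a barycentric subdivision, its vertices carry colours $0,\dots,m+1$ that are distinct on each simplex. Write $M^{(k)}$ for the $k$-skeleton. For a vertex $v=(t_v,x_v)$, put $B_v=B(x_v,e^{-t_v})\subset\mathbb R^N$. Also fix a choice function on the nonempty subsets of $\mathbb R^N$.

**Choice of centres.** For a simplex $\Delta$ of dimension at most $q$, the good tuples have full measure in $\prod_{v\in\Delta}B_v$ by Lemma 4. We choose points $y_v\in B_v$ in order of colour, maintaining the following property:

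> For every such $\Delta$, once the coordinates already chosen are fixed, almost every choice of the remaining ones gives a good tuple.

If no coordinates remain, this means that the tuple is good. Each vertex lies in finitely many simplices, so by Fubini's theorem almost every $y_v$ is admissible. Vertices of the same colour do not interfere. We select $y_v$ from the admissible set by the fixed choice function.

**Choice of radii.** Let $\rho_v$ be the largest number $2^{-i}e^{-t_v}$, $i\ge0$, such that
$$\operatorname{MO}(\tilde u,B(y,\rho))\le e^{-t_v}$$
whenever $\rho\le\rho_v$ and $y\in\operatorname{conv}(y_{v'}:v'\in\Delta)$ for some $\Delta\ni v$ of dimension at most $q$.

There are only $m+2$ colours. Hence $y_v$ and $\rho_v$ depend only on $\tilde u$ in $B(x_v,Ce^{-t_v})$, where $C$ depends only on $m$. They are defined whenever this ball is relatively compact in $\tilde U$, which includes all vertices in some tail.

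Extend $y_v$ and $\rho_v$ affinely over simplices to functions $y(z)$ and $\rho(z)$. For $z=(t,x)\in M^{(q)}$ in a suitable tail,
$$|y(z)-x|+\rho(z)\le Ce^{-t},\qquad \operatorname{MO}\big(\tilde u,B(y(z),\rho(z))\big)\le e^{1-t}.\tag{4}$$
For the second bound, use a vertex of the simplex containing $z$ at which $\rho_v$ is largest. Define
$$R_u(z)=r\big(A(y(z),\rho(z))\big).$$
By $(*)$ and (4), this is a continuous map on the part of $M^{(q)}$ in a tail. It has two properties:

- Near $(\infty,x)$, the map $R_u$ is determined by the germ of $u$ at $x$.
- If $u$ has level $\ell$ at $x$, then $R_u$ takes values in $L_{\ell+1}$ near $(\infty,x)$.

## 5. Models and their extension

Assume $(H_q)$, with $0\le q\le m-1$. For $q\ge1$, put $\mathcal F=\mathcal V^q$ and $\Sigma=M^{(q-1)}$. For $q=0$, put $\mathcal F=\mathcal Y$ and $\Sigma=\emptyset$, using the same triangulation of $M$. In that case all statements about reference maps are vacuous.

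### Auxiliary targets

To preserve c-boundedness, we construct connected CW complexes $Z_1\subset Z_2\subset\cdots$, with union $Z\supset Y$, and a continuous retraction $\Psi:Z\to Y$ such that
$$L_\ell\subset Z_\ell,\qquad \Psi(Z_\ell)\text{ is relatively compact},\qquad \pi_k(Z_\ell)=0\quad(q\le k\le m-1).\tag{5}$$
For compact $Y$, one can take $Z_\ell=Y$.

In general, start with $Z_{\ell-1}\cup_{L_{\ell-1}}L_\ell$, or with $L_1$ if $\ell=1$. For $k=\max(q,1),\dots,m-1$ in turn, attach $(k+1)$-cells to kill $\pi_k$. This leaves the lower homotopy groups unchanged. At each stage the image of $\Psi$ is relatively compact. So $(H_q)$ extends $\Psi$ over all the new cells with values in a single compact set.

### Models

A *model* of $\nu\in\mathcal F(U)$ is a triple $(g,h,\gamma)$ on a tail $W$ over $U$ satisfying:

- **(M1)** $h:W\to Z$ is continuous, $g:W\to\mathbb R^n$ is tame, and $|g-\Psi h|<\kappa(\Psi h)$.
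- **(M2)** $\gamma:[0,1]\times(W\cap\Sigma)\to Z$ is a homotopy from $h$ to $R_\nu$.
- **(M3)** If $\nu$ has level $\ell$ at $x$, then $h$ and $\gamma$ take values in $Z_{\ell+1}$ near $(\infty,x)$.
- **(M4)** $r\circ g$ approximates $\nu$.

We identify models that agree on a smaller tail. A model determines $[g]\in\mathcal G[U,Y]$, by (M1), (M3) and (5).

Pairs consisting of $\nu$ and a model form a sheaf $\mathcal M$. Indeed, all the conditions are local, and so is the construction of $R_\nu$. To glue compatible models, refine their domains to a locally finite cover by relatively compact sets. Over each compact overlap the models agree for large $t$, so they glue on a tail.

**Lemma 5.** *The projection $\mathcal M\to\mathcal F$ has a section over the subsheaf $\mathcal V^m$, with $g=g_u$.*

*Proof.* Put $h=r\circ g_u$. At $z=(t,x)\in\Sigma$, define $\gamma$ in two stages. First apply $r$ to the segment from $g_u(t,x)$ to $A(x,e^{-t})$. Then apply $r\circ A$ to the segment from $(x,e^{-t})$ to $(y(z),\rho(z))$.

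Let $\ell$ be the level of $u$ at $x_0$. By Lemma 2, (4), $(*)$ and the VMO property, all the points to which $r$ is applied approach $L_\ell$ as $t\to\infty$, uniformly for $x$ near $x_0$. Thus the triple is defined on a tail and satisfies (M1)–(M4). The construction commutes with restrictions. ∎

The following extension property is the main step. No regularity of the open set $U$ is assumed.

**Proposition 6.** *Let $\nu$ be a section of $\mathcal F$ of level $\ell$ at $x_0$. There is a coordinate ball $\Omega\ni x_0$, on which the level is at most $\ell$, with the following property. If $U\subset\Omega$ is open and the level equals $\ell$ throughout $\Omega\setminus U$, then every model of $\nu|_U$ extends to a model of $\nu|_\Omega$.*

*Proof.* Write $Z'=Z_{\ell+1}$.

**Step 1: a provisional triple over $\Omega$.** Choose $\Omega$ small and $T_0$ large, and put $W_0=(T_0,\infty)\times\Omega$. Let $K_0$ be the subcomplex generated by the simplices meeting $W_0$. We may arrange that $\nu|_\Omega$ is carried by $L_\ell$. If $q\ge1$, we may also arrange that $R_\nu$ is defined on $K_0^{(q)}$ with values in $L_{\ell+1}$.

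Lemmas 3 and 1 give $g_0,h_0$ on $W_0$ satisfying (M1) and (M4), with $h_0$ valued in $L_\ell$.

Suppose $q\ge1$. The set $W_0\cap\Sigma$ is open in a polyhedron, so it is itself a polyhedron, of dimension at most $q-1$. Since $W_0$ is contractible, the inclusion $W_0\cap\Sigma\to K_0$ is null-homotopic. By cellular approximation it is null-homotopic within $K_0^{(q)}$. Hence $R_\nu|_{W_0\cap\Sigma}$ is null-homotopic in $L_{\ell+1}$. So is $h_0$. As $L_{\ell+1}$ is connected, there is a homotopy $\gamma_0$ between them.

The triple $(g_0,h_0,\gamma_0)$ satisfies (M1), (M2) and (M4), and $h_0,\gamma_0$ have values in $Z'$. If $U$ is empty, we are done.

**Step 2: a homotopy to the given model.** Represent the given model by $(g_1,h_1,\gamma_1)$ on a tail $W_1\subset W_0$ over $U$. By (M3), we may assume that $h_1,\gamma_1$ have values in $Z'$. Let $K$ be the subcomplex of closed simplices contained in $W_1$. The mesh tends to zero as $t\to\infty$, so $K$ contains a tail $W=\{t>T(x)\}$ over $U$.

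On $K\cap\Sigma=K^{(q-1)}$, let $\Gamma$ be $\gamma_0$ followed by the reverse of $\gamma_1$. This is a homotopy from $h_0$ to $h_1$. By (5), it extends simplex by simplex to a homotopy from $h_0$ to $h_1$ on $K^{(m-1)}$, with values in $Z'$.

An $m$-manifold without compact components has the homotopy type of a CW complex of dimension at most $m-1$; see [P, §1]. This applies to $U\subset\mathbb R^m$, and $W\cong\mathbb R\times U$. By cellular approximation, there is a homotopy $J$ in $K$ from the inclusion of $W$ to a map $J_1:W\to K^{(m-1)}$.

Concatenate $h_0\circ J$, then $\Gamma(\cdot,J_1(\cdot))$, then the reverse of $h_1\circ J$. This gives a homotopy
$$H:[0,1]\times W\to Z'$$
from $h_0$ to $h_1$. We claim that
$$\text{on }W\cap\Sigma,\ H\text{ is homotopic to }\Gamma\text{ relative to the two ends.}\tag{6}$$

The polyhedron $[0,1]\times(W\cap\Sigma)$ has dimension at most $q\le m-1$, and $J$ maps its ends into $K^{(m-1)}$. The pair $(K,K^{(m-1)})$ is $(m-1)$-connected. So on this polyhedron $J$ can be deformed, relative to the ends, to a homotopy $J'$ in $K^{(m-1)}$. The square $(\tau,\tau')\mapsto\Gamma(\tau,J'(\tau',z))$ now proves (6).

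**Step 3: making the homotopy tame.** There is a smooth $G:[0,1]\times W\to\mathbb R^n$ with
$$G(0,\cdot)=g_0,\qquad G(1,\cdot)=g_1,\qquad |G-\Psi H|<\kappa(\Psi H).$$
To obtain it, use $g_0$ and $g_1$ near the respective ends and suitable constants near interior points. The inequality is open and convex in $G$, so these local choices can be combined by a partition of unity.

Choose smooth $a,b:[0,1]\to[0,1]$ with $a=0$ on $[0,\frac13]$, $a=1$ on $[\frac23,1]$, $b(0)=b(1)=1$, and $b=0$ on $[\frac14,\frac34]$. With $T_1=T+1$, put
$$\Theta(\tau,t,x)=\big(a(\tau),\ T_1(x)+b(\tau)(t-T_1(x)),\ x\big).$$
This self-map of $[0,1]\times W$ is linearly homotopic to the identity relative to the ends. Replace $G,H$ by $G\circ\Theta,H\circ\Theta$. The preceding properties, including (6), are preserved.

For $\frac14\le\tau\le\frac34$, the new $G$ is independent of $t$. For $\tau\le\frac13$ or $\tau\ge\frac23$, it equals
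$$g_i\big(T_1(x)+b(\tau)(t-T_1(x)),x\big),\qquad i=0\text{ or }1.$$
When $t\ge T_1(x)$, the inner time lies in $[T_1(x),t]$, and its derivatives are $O(1+t)$ locally uniformly in $x$. Hence $G$ satisfies the tame estimates for all derivatives in $(\tau,t,x)$, uniformly in $\tau$ and locally uniformly over $U$.

By (6), the square with sides $H$, $\gamma_1$, the constant homotopy at $R_\nu$, and $\gamma_0$ can be filled over $W\cap\Sigma$. This gives a continuous family $(\gamma_\tau)_{0\le\tau\le1}$ of homotopies in $Z'$ from $H(\tau,\cdot)$ to $R_\nu$, with the given $\gamma_0$ and $\gamma_1$ at its ends.

**Step 4: a slowly expanding cutoff.** Choose a smooth proper function $\phi:U\to[1,\infty)$ and put $U_j=\{\phi\le j\}$. For a clock $\lambda$ with $t_j>T_1$ on $U_j$, define
$$\chi(t,x)=\beta(\lambda(t)-\phi(x))\quad(x\in U),\qquad \chi(t,x)=0\quad(x\in\Omega\setminus U).$$
Its support lies in the closed set $\bigcup_j[t_j,t_{j+1}]\times U_j\subset W$. Hence $\chi$ is smooth on $W_0$. It equals $1$ near $(\infty,x)$ for each $x\in U$.

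For $z\in W$, put
$$g(z)=G(\chi(z),z),\qquad h(z)=H(\chi(z),z),\qquad \gamma(\cdot,z)=\gamma_{\chi(z)}(\cdot,z),$$
the last formula for $z\in\Sigma$. Outside $\operatorname{supp}\chi$, use $(g_0,h_0,\gamma_0)$. These definitions agree on the overlap. They give a triple on $W_0$ that equals the given model on a tail over $U$. It satisfies (M2) and the inequality in (M1).

We now choose the clock to make $g$ tame. For $x\in U_j$, $t\ge T_1(x)$ and $1\le|\alpha|\le j$, Step 3 gives
$$|\partial^\alpha g|\le C_je^{(1+1/(2j))|\alpha|t},$$
with $C_j$ independent of the clock. Choose $t_j$ so large that also $C_j\le e^{t_j/(2j)}$. On $[t_j,t_{j+1}]\times U_j$, we then have
$$|\partial^\alpha g|\le e^{(1+1/j)|\alpha|t}\qquad(1\le|\alpha|\le j).$$
Outside the union of these sets, $g=g_0$ locally. Thus $g$ is tame over all of $\Omega$, including at the boundary of $U$.

Condition (M3) holds at points of $U$ because the given model satisfies it. At the other points the level is $\ell$, and $h,\gamma$ have values in $Z_{\ell+1}$.

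It remains to check (M4). Over compact subsets of $U$ we have $g=g_1$ for large $t$, and over $\Omega\setminus U$ we have $g=g_0$. This gives the required a.e. convergence.

For $f\in C(Y)$, the functions $f(r(g(t,\cdot)))$ and $f(r(g_0(t,\cdot)))$ are uniformly bounded, by (5) and the inequality in (M1). The latter therefore converge weak-$*$ in $L^\infty(\Omega)$ to $\langle\nu,f\rangle$. So the former have the correct limit when tested against $L^1$ functions vanishing on $U$. They also have the correct limit against $C_c(U)$. These two classes span a dense subspace of $L^1(\Omega)$, so $r\circ g$ generates $\nu$. ∎

## 6. Existence of the embeddings

**Proof of (1)⇒(3) in Theorem A.** The case $q=m$ follows from Lemma 2 and (2). Let $q\le m-1$, and take $\mathcal F$ as in §5.

Consider pairs consisting of an open subset $\mathcal E$ of the space of germs of $\mathcal F$ and a continuous section of $\mathcal M\to\mathcal F$ over $\mathcal E$ that extends the section of Lemma 5. Order them by extension. The union of a chain is again such a pair, so Zorn's lemma gives a maximal one.

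Suppose some germ lies outside $\mathcal E$. Choose one of least level $\ell$, represent it by $\nu$, and take $\Omega$ from Proposition 6. Let $U\subset\Omega$ be the open set of points at which the germ of $\nu$ belongs to $\mathcal E$. By minimality of $\ell$, the level equals $\ell$ on $\Omega\setminus U$.

The section over $\mathcal E$ gives a model of $\nu|_U$. By Proposition 6 it extends to $\Omega$. Its germs define a continuous section over the open set of germs of $\nu|_\Omega$, agreeing with the old section on the intersection with $\mathcal E$. This contradicts maximality.

We have therefore assigned a model to every section $\nu$ of $\mathcal F$, compatibly with restrictions. Put $\iota(\nu)=[g]$. On $\mathcal V^m$ this is (3), so it extends $\sigma$ and converges locally uniformly for continuous maps. By (M4), $\iota(\nu)$ approximates $\nu$, a property independent of the representative. In particular $\iota$ is injective. Restricting $\iota$ to the subsheaves in (2) proves A(3). ∎

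The implication (3)⇒(2) is trivial.

**Proof of Theorem B, except necessity.** Let $u\in\mathcal A[U,Y]$. On a relatively compact open subset of $U$, the maps $u_\varepsilon$ have values in one compact set for small $\varepsilon$. By the fundamental theorem on Young measures [E, Ch. 1], a sequence $u_{\varepsilon_j}$ with $\varepsilon_j\to0$ generates a Young measure $\nu$ there.

The identities $\langle\nu,f\rangle=\lim_\varepsilon f\circ u_\varepsilon$ for $f\in C^\infty(Y)$ determine $\nu$ a.e. So the local measures glue. By the definition of $\mathcal D'[U,Y]$, this gives an injection $\mathcal D'[U,Y]\to\mathcal Y(U)$ that commutes with restrictions.

For surjectivity, let $\nu\in\mathcal Y(U)$. The push-forward $\xi_*\nu$ is a Young measure with target $\mathbb R$, locally carried by compact sets. The target $\mathbb R$ satisfies $(H_0)$. The preceding construction therefore gives a smooth c-bounded net $v_\varepsilon$ generating $\xi_*\nu$. The continuous c-bounded net $P\circ v_\varepsilon$ generates $\nu$. Lemma 1 turns it into an element of $\mathcal A[U,Y]$ generating $\nu$.

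Finally, if $Y$ is $(m-1)$-connected, the preceding construction with $q=0$ embeds all of $\mathcal Y$. By (M4), it is a right inverse of the quotient map. ∎

## 7. Necessity

For compactly supported $v\in W^{s,p}(\mathbb R^d)$, scaling gives
$$\|v(\cdot/\rho)\|_{W^{s,p}}\le C_v\,\rho^{d/p-s}\qquad(0<\rho\le1).\tag{7}$$
Let $f:S^k\to Y$ be smooth. Applying (7) to a dyadic decomposition shows that $f(x'/|x'|)$ belongs to $W^{s,p}_{\rm loc}(\mathbb R^{k+1})$ if $sp<k+1$.

**Proof of (2)⇒(1) in Theorem A, and of necessity in Theorem B.** It suffices to treat $\mathcal W^{s,p}$. Indeed, $\mathcal V^q\supset\mathcal W^{1,\max(q,1)}$, $\mathcal Y\supset\mathcal W^{1,1}$, and $(H_0)=(H_1)$.

Suppose $\iota$ extends $\sigma$, but $(H_q)$ fails for some $k$ and $C$. Then $sp<k+1\le m$. Choose a connected, relatively compact open set $D\supset C$, and points $y_0\in D$ and $e\in S^k$. For each large $j$, there is a smooth $f_j:S^k\to D$, with $f_j(e)=y_0$, that is not null-homotopic in $L_j\supset D$.

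Write $x=(x',x'')\in\mathbb R^{k+1}\times\mathbb R^{m-k-1}$. By relative transversality, there is a smooth $\Phi:\mathbb R^m\to\mathbb R^{k+1}$ that equals $x'$ near the origin, equals $e$ outside $B(0,\frac12)$, and has $0$ as a regular value. Put
$$v_j=f_j(\Phi/|\Phi|).$$
Near its zeros, $\Phi$ is a coordinate projection in suitable charts. Hence $v_j-y_0\in W^{s,p}(\mathbb R^m)$, with compact support.

Insert rescaled copies of the $v_j$ into disjoint balls inside a compact coordinate set $K\subset X$. Use the value $y_0$ elsewhere. By (7), the radii can be chosen so small that the resulting map $u$ belongs to $\mathcal W^{s,p}(X)$.

Let $(u_\varepsilon)$ represent $\iota(u)$. By c-boundedness, we can fix $j$ with $D\cup u_\varepsilon(K)\subset L_j$ for all small $\varepsilon$. The $j$-th ball contains a $(k+1)$-disc such that $u$ is smooth near its boundary and equals $f_j$ on that boundary.

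Since $\iota$ commutes with restrictions and extends $\sigma$, we have $u_\varepsilon\to f_j$ uniformly on the boundary. For small $\varepsilon$, these two boundary maps are homotopic in $D$. But $u_\varepsilon$ extends over the disc with values in $L_j$. Thus $f_j$ is null-homotopic in $L_j$, a contradiction. ∎

**Proof of Theorem C.** Choose a smooth $b:\mathbb R^m\to Y$ that equals $y_0$ outside $B(0,\frac12)$ and represents a nontrivial class $[b]\in\pi_m(Y,y_0)$. In a chart, take a closed ball $B$ and disjoint open balls $B_j$ inside the concentric ball $\frac12B$.

For $a\in\{0,1\}^{\mathbb N}$, let $u_a$ be the rescaled copy of $b|_{B(0,1)}$ on each $B_j$ with $a_j=1$, and let it equal $y_0$ elsewhere. By (7), sufficiently small radii give $u_a\in\mathcal W^{s,p}(X)$ for every $a$.

Let $\iota$ extend $\sigma$. Then $\iota(u_a)_\varepsilon\to y_0$ uniformly on $\partial B$. For small $\varepsilon$, contract the boundary values to $y_0$ within a fixed coordinate ball of $Y$. This produces a class
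$$d(a)\in\pi_m(Y,y_0).$$
It is independent of small $\varepsilon$, because representatives are continuous in $\varepsilon$. It is independent of the representative, because any two are c-bounded and become uniformly close on $B$.

Suppose $a'$ is obtained from $a$ by changing one entry $a_j$ from $0$ to $1$. Representatives of $\iota(u_a)$ and $\iota(u_{a'})$ become uniformly close on $B\setminus\frac34B_j$. On the closure of $\frac34B_j$, they converge uniformly to $y_0$ and to the copy of $b$, respectively. Up to homotopy, the second map is therefore obtained by inserting $b$ into the first.

For $m\ge2$, this adds a $\pi_1$-translate of $[b]$ to $d(a)$. For $m=1$, it changes a product $\alpha\alpha'$ into $\alpha[b]\alpha'$. In both cases $d(a')\ne d(a)$.

The group $\pi_m(Y,y_0)$ is countable, so some fibre of $d$ is nonmeagre. If that fibre had the Baire property, it would be comeagre in a cylinder set. Flipping a coordinate not fixed by the cylinder is a homeomorphism of the cylinder. The fibre would then contain two sequences differing in exactly one entry, which is impossible.

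This argument uses only ZF and dependent choice. By Shelah's theorem [Sh], if ZF is consistent, so is ZF with dependent choice and the statement that every subset of $\{0,1\}^{\mathbb N}$ has the Baire property. Finally, an extension to $L^\infty_{\rm loc}$ or to $\mathcal D'=\mathcal Y$ restricts to one on $\mathcal W^{s,p}$. ∎
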